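\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{state}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\NSym}{\textbf{\textsf{NSym}}}
\DeclareMathOperator{\Des}{Des}

\begin{document}
\title[Positivity of Ribbon Schur Functions]{A Short Proof that Ribbon Schur Functions are Positive in the Noncommutative Fundamental and Monomial Bases.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ribbon Schur functions have nonnegative integer coefficients in Tevlin's fundamental and monomial bases. This paper derives that theorem directly from the definitions. A double count gives a Pieri rule, and iterating the rule produces the words $c_1\dots c_n$ with $0\le c_p\le n-p$. The descents of such a word index a ribbon, and its set of letters indexes a fundamental function. Short proofs of the accompanying results on forgotten functions, commutative images and the scalar product are included.
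\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

The algebra \NSym{} of noncommutative symmetric functions \cite{GL} was equipped by Tevlin \cite{T} with a monomial basis $M^I$ and a fundamental basis $L^I$. The central result announced in \cite{T} concerns the expansions of ribbon Schur functions
\[
R^I=\sum_J G_{IJ}L^J=\sum_J K_{IJ}M^J .
\]
It says that the Kostka-Gessel numbers $G_{IJ}$ and the noncommutative Kostka numbers $K_{IJ}$ are nonnegative integers.

The proof, to which \cite{T} refers, is due to Hivert, Novelli, Tevlin and Thibon \cite{HNTT}. They show that a statistic on permutations defines a quotient of the algebra $\mathbf{FQSym}$ and compute the structure constants of that quotient. They then identify it with \NSym{} by comparison with a product formula for the $L^I$, which has to be proved separately. A shorter argument of the same kind treats $K_{IJ}$; it uses the algebra $\mathbf{WQSym}$ of packed words and the product formula for the $M^I$. Starting from this second quotient, Novelli, Thibon and Williams \cite{NTW} obtained $q$-analogs, described by a recursively defined statistic $\mathrm{LC}$ on Lehmer codes. Nunge \cite{Nu} connected their description bijectively with that of \cite{HNTT}.

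The aim here is to do without the larger algebras, the quotients and the general product formulas. The table compares the ingredients.
\begin{center}\small
\begin{tabular}{lll}
 & auxiliary algebra & multiplication rule\\ \hline
\cite[\S\S4--5]{HNTT} & quotient of $\mathbf{FQSym}$ & binomial formula for $L^IL^J$, quoted\\
\cite[\S6]{HNTT}, \cite{NTW} & quotient of $\mathbf{WQSym}$ & binomial formula for $M^IM^J$, quoted\\
this paper & none & $\Lambda_kL^J$, proved by a double count
\end{tabular}
\end{center}
The entire proof is contained in Sections \ref{sec-pieri} and \ref{sec-main}, and it uses no binomial identity. It also yields a simpler rule for $G_{IJ}$, in which $\mathrm{LC}$ is replaced by the set of letters of the code. That statistic goes back to Dumont \cite{D}, but I have not found this rule in the literature.

\section{Notations.}
\subsection{Compositions and Codes.}
Let $I=(i_1,\dots,i_r)$ be a composition of $n$, with length $\ell(I)=r$ and descent set $\Des(I)=\{i_1+\dots+i_s:1\le s<r\}$. All intervals are intervals of integers. For compositions of the same number, $J\succeq I$ means $\Des(J)\supseteq\Des(I)$. The reverse of $I$ is $\bar I=(i_r,\dots,i_1)$, and the conjugate $\widetilde I$ has descent set $[1,n)\setminus\Des(\bar I)$. Put
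\[
1\cdot I=(1,i_1,\dots,i_r),\qquad 1\triangleright I=(1+i_1,i_2,\dots,i_r).
\]
Since compositions will grow on the left, it is convenient to record them from the right:
\[
V(I)=\{0,\ i_r,\ i_{r-1}+i_r,\ \dots,\ i_2+\dots+i_r\}.
\]
For $n\ge1$ this is a bijection onto the subsets of $[0,n)$ containing $0$. It turns length into cardinality and $\succeq$ into $\supseteq$, and
\begin{equation}\label{eq-V}
V(1\cdot I)=V(I)\cup\{n\},\qquad V(1\triangleright I)=V(I).
\end{equation}
The empty composition has $V=\emptyset$.

A \textbf{code} of length $n\ge1$ is a word of integers $c=c_1\dots c_n$ with $0\le c_p\le n-p$. It determines two compositions $D(c)$ and $E(c)$ of $n$:
\[
\Des(D(c))=\{p:c_p>c_{p+1}\},\qquad V(E(c))=\{c_1,\dots,c_n\}.
\]

\subsection{Quasideterminants, Monomial and Fundamental Functions.}
The algebra \NSym{} is the free associative $\mathbb Q$-algebra on the power sums $\Psi_1,\Psi_2,\dots$, with $\deg\Psi_k=k$. Write $\Psi^I=\Psi_{i_1}\cdots\Psi_{i_r}$.

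A composition $J\preceq I$ is obtained by dividing the parts of $I$ into consecutive groups and adding up each group. Throughout, $a_1,\dots,a_s$ denote the numbers of parts in these groups, so that $s=\ell(J)$ and $a_1+\dots+a_s=r$.

Take the $r\times r$ matrix with $\Psi_{i_{r+1-p}+\dots+i_{r+1-q}}$ in position $(p,q)$ for $q\le p$, a nonzero scalar $b_p$ in position $(p,p+1)$, and zeros elsewhere. In block form it is
$\left(\begin{smallmatrix}\gamma&B\\ \Psi_n&\rho\end{smallmatrix}\right)$,
where $B$ is triangular with diagonal $b_1,\dots,b_{r-1}$. Expanding $B^{-1}$ as a finite geometric series gives the usual expression for the lower left quasideterminant:
\[
Q^I(b_1,\dots,b_{r-1})=\Psi_n-\rho B^{-1}\gamma
=\sum_{J\preceq I}\Psi^J\prod_{k=2}^s(-b_{a_k+\dots+a_s})^{-1}.
\]
The \textbf{monomial} and \textbf{forgotten} functions are defined in \cite{T} by
$rM^I=(-1)^{r-1}Q^I(1,\dots,r-1)$ and $rF^I=Q^I(1-r,\dots,-1)$. Written out, these definitions read
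\begin{align}
M^I&=\sum_{J\preceq I}\frac{(-1)^{r-s}}{\prod_{k=1}^s(a_k+\dots+a_s)}\,\Psi^J,\label{def-M}\\
F^I&=\sum_{J\preceq I}\frac{1}{\prod_{k=1}^s(a_1+\dots+a_k)}\,\Psi^J.\label{def-F}
\end{align}
The \textbf{fundamental} functions are $L^I=\sum_{J\succeq I}M^J$. All three families are bases by triangularity, the empty composition indexing $1$. If $I$ is a composition of $n$ with $V(I)=A$, we also write $M_n[A]=M^I$ and $L_n[A]=L^I$. Thus
\[
L_n[A]=\sum_{A\subseteq B\subseteq[0,n)}M_n[B].
\]

\subsection{Elementary, Complete and Ribbon Schur Functions.}
The elementary and complete functions of \cite{GL} are the quasideterminants $\Lambda_k=M^{1^k}$ and $S_k=F^{1^k}$. Their products are denoted by $\Lambda^I$ and $S^I$. The ribbon Schur functions are defined by
\[
S^I=\sum_{J\preceq I}R^J,\quad\text{that is,}\quad R^I=\sum_{J\preceq I}(-1)^{\ell(I)-\ell(J)}S^J.
\]
We use one standard fact from \cite{GL}: the anti-automorphism $\omega$ with $\omega(\Psi_k)=(-1)^{k-1}\Psi_k$ satisfies $\omega(S_k)=\Lambda_k$ and $\omega(R^I)=R^{\widetilde I}$. Applied to the ribbon expansion of $S^{\bar I}$, it gives
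\begin{equation}\label{eq-LambdaR}
\Lambda^I=\sum_{H:\ \Des(H)\supseteq[1,n)\setminus\Des(I)}R^H ,
\end{equation}
where $H$ ranges over compositions of $n$.

\section{Results.}
\begin{enumerate}
\item \textit{Positivity of Ribbon Schur Functions.}
\begin{theorem}
For every composition $I$ of $n\ge1$,
\[
R^I=\sum_{c:\ D(c)=I}L^{E(c)},
\]
the sum being over codes of length $n$. Among the codes with $D(c)=I$, the number $G_{IJ}$ counts those whose set of letters equals $V(J)$, and $K_{IJ}$ counts those whose letters all lie in $V(J)$. In particular, $G_{IJ}$ and $K_{IJ}$ are nonnegative integers.
\end{theorem}
\noindent
Zeros do occur, as in $R^{11}=L^{11}=M^{11}$. The theorem is proved in Section \ref{sec-main}, and the permutation rule of \cite{HNTT} is deduced from it in Section \ref{sec-perm}.

\item \textit{Forgotten Functions and Commutative Images.}

One has $F^I=\sum_{J\preceq I}M^J$ (Section \ref{sec-forgotten}). The commutative images of the $M^I$, summed over the distinct rearrangements $I$ of a partition $\mu$, give $m_\mu$ (Section \ref{sec-comm}).

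\item \textit{Cauchy Identity and Scalar Product.}

One has $\sum M^I\otimes S^I=\sum L^I\otimes R^I$, and $\omega$ is an isometry of the associated scalar product (Section \ref{sec-cauchy}).
\end{enumerate}
Items (2) and (3) are the other principal results of \cite{T}. They play no part in the proof of the theorem.

\section{Pieri Formulas.}\label{sec-pieri}
\subsection{Raising the Degree by One.}
On elements without constant term, define a linear operator $T$ by $T\Psi^J=\Psi^{1\triangleright J}$. It alters only the leftmost factor, so $T(gf)=T(g)f$ whenever $g$ has no constant term.

Let $I$ have $r\ge1$ parts. Then
\begin{equation}\label{eq-one}
TM^I=M^{1\triangleright I},\qquad (r+1)M^{1\cdot I}=\Psi_1M^I-rM^{1\triangleright I}.
\end{equation}
The first equality holds because the coefficients in \eqref{def-M} depend only on $a_1,\dots,a_s$. The second is the simplest case of Tevlin's Pieri formula. To see it, expand $(r+1)M^{1\cdot I}$ by \eqref{def-M}; the factor $r+1$ cancels the first factor of every denominator. The terms in which the new part $1$ is a group by itself add up to $\Psi_1M^I$. The terms in which it shares a group with $i_1$ are those of $rM^{1\triangleright I}$ with the opposite sign.

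Taking $I=1^k$ in \eqref{eq-one} and multiplying on the right by any $f$, we get
\begin{equation}\label{eq-rec}
(k+1)\Lambda_{k+1}f=(\Psi_1-kT)(\Lambda_kf)\qquad(k\ge1),
\end{equation}
where $\Psi_1$ acts by left multiplication. Both operators act simply on the fundamental basis.

\begin{lemma}\label{lem-one}
If $0\in A\subseteq[0,n)$, then
\begin{align*}
\Psi_1L_n[A]&=\sum_{x=0}^{n}L_{n+1}[A\cup\{x\}],\\
TL_n[A]&=L_{n+1}[A]-L_{n+1}[A\cup\{n\}].
\end{align*}
\end{lemma}
\begin{proof}
Sum \eqref{eq-one} over the compositions $I$ of $n$ with $V(I)\supseteq A$. By \eqref{eq-V}, this gives
\[
\Psi_1L_n[A]=\sum_{A\subseteq B\subseteq[0,n]}|B|\,M_{n+1}[B],\qquad
TL_n[A]=\sum_{A\subseteq B\subseteq[0,n)}M_{n+1}[B].
\]
For $B\supseteq A$, the term $M_{n+1}[B]$ occurs in $L_{n+1}[A\cup\{x\}]$ exactly when $x\in B$. Both formulas follow.
\end{proof}

\subsection{Multiplication by an Elementary Function.}
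Multiplying by $\Psi_1=\Lambda_1$ thus adjoins one element to $A$ in all possible ways. Multiplying by $\Lambda_k$ adjoins $k$ distinct elements.

\begin{state}\label{prop-pieri}
Let $A=V(J)$ for a composition $J$ of $m\ge0$, and let $k\ge1$. Then
\[
\Lambda_k\,L_m[A]=\sum_{C\subseteq[0,m+k),\ |C|=k}L_{m+k}[A\cup C].
\]
\end{state}
\begin{proof}
For $m=0$ this says $\Lambda_k=L^{1^k}$, which holds by definition. For $m\ge1$ use induction on $k$, the case $k=1$ being Lemma \ref{lem-one}. Put $n=m+k$ and let $C$ be a $k$-subset of $[0,n)$. By the lemma,
\begin{multline*}
(\Psi_1-kT)L_n[A\cup C]\\
=\sum_{x\in[0,n]\setminus C}L_{n+1}[A\cup C\cup\{x\}]+k\,L_{n+1}[A\cup C\cup\{n\}],
\end{multline*}
because the $k$ terms with $x\in C$ cancel against $-kL_{n+1}[A\cup C]$.

Sum over $C$ and count how often a given $(k+1)$-subset $C'$ of $[0,n]$ is adjoined to $A$. If $n\notin C'$, it is adjoined once for each choice of $x\in C'$. If $n\in C'$, then $C=C'\setminus\{n\}$, and it is adjoined once by the sum and $k$ times by the last term. The count is $k+1$ in both cases, so \eqref{eq-rec} gives the formula for $k+1$.
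\end{proof}

Once equal terms are collected, Proposition \ref{prop-pieri} becomes the case $I=1^k$ of the formula for $L^IL^J$ in \cite{T,HNTT}, which \cite{T} credits to Novelli. Leaving them uncollected is what makes the rule easy to prove and to iterate.

\section{Transitions between Bases.}
\subsection{Ribbon Schur Functions and Codes.}\label{sec-main}
\begin{proof}[Proof of the Theorem]
Apply Proposition \ref{prop-pieri} to the factors of $\Lambda_{i_1}\cdots\Lambda_{i_r}\cdot1$ from right to left:
\[
\Lambda^I=\sum_{C_1,\dots,C_r}L_n[C_1\cup\dots\cup C_r],
\]
where $C_j$ runs over the $i_j$-subsets of $[0,i_j+\dots+i_r)$. Write each $C_j$ in decreasing order and concatenate these blocks into a word $c$.

If the $j$th block starts at position $p$, the restriction on $C_j$ says that $c_p\le n-p$. The bound $c_q\le n-q$ then holds throughout the block, since the letters drop by at least one at each step. So the words obtained, each once, are exactly the codes with a descent at every position of $[1,n)\setminus\Des(I)$. Hence
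\[
\Lambda^I=\sum_{H:\ \Des(H)\supseteq[1,n)\setminus\Des(I)}\Bigl(\sum_{c:\ D(c)=H}L^{E(c)}\Bigr)
\]
for every composition $I$ of $n$. By inclusion-exclusion, the equations \eqref{eq-LambdaR} determine the $R^H$ uniquely, so the inner sum is $R^H$.

This gives the rule for $G_{IJ}$. The rule for $K_{IJ}$ follows because $L^{E(c)}$ is the sum of those $M^J$ for which $V(J)$ contains every letter of $c$.
\end{proof}

\begin{example}
The codes with $D(c)=(1,2,1)$ are $1010$, $2010$, $2110$, $3010$ and $3110$. Their sets of letters are $\{0,1\}$ once, $\{0,1,2\}$ twice and $\{0,1,3\}$ twice. Therefore
\[
R^{121}=L^{31}+2L^{211}+2L^{121},
\]
in agreement with the tables of \cite{HNTT}.
\end{example}

\begin{example}
A code with $D(c)=(1^k,n-k)$ consists of a $k$-subset of $[1,n)$ in decreasing order, followed by zeros. Hence $R^{1^k,n-k}=\sum_{\ell(J)=k+1}L^J$. Summing over $k$ gives an identity stated in \cite{T}:
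\[
\sum_{k=0}^{n-1}(X-1)^kR^{1^k,n-k}=\sum_{J}(X-1)^{\ell(J)-1}L^J=\sum_{I}X^{\ell(I)-1}M^I,
\]
where $I$ and $J$ run over compositions of $n$.
\end{example}

\subsection{From Codes to Permutations.}\label{sec-perm}
A \textbf{recoil} of a permutation is a letter $p$ standing to the right of $p+1$. A \textbf{descent top} is a letter immediately followed by a smaller one. An insertion argument of a classical kind (compare \cite{D,FV}) recovers Theorem 5.1 of \cite{HNTT}.

\begin{corollary}
The number $G_{IJ}$ counts the permutations of $[1,n]$ whose set of recoils is $\Des(I)$ and whose set of descent tops is $U=\{d+1:d\in\Des(J)\}$.
\end{corollary}
\begin{proof}
Since $K_{IJ}=\sum_{H\preceq J}G_{IH}$, it suffices by inclusion-exclusion to show that $K_{IJ}$ counts the permutations with recoil set $\Des(I)$ and all descent tops in $U$.

Build a permutation by inserting $n,n-1,\dots,1$ in turn. An insertion makes the left neighbor of the new letter, if there is one, a descent top, and affects no other letter in this respect. So all descent tops lie in $U$ exactly when each letter is inserted at the front or directly after an element of $U$. The number of such slots available to $p$ is
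\[
1+|\{u\in U:u>p\}|=|V(J)\cap[0,n-p]|.
\]
Label them from left to right by the elements of $V(J)\cap[0,n-p]$ in increasing order, and let $c_p$ be the label of the slot chosen. This is a bijection onto the codes with letters in $V(J)$. When $p$ is inserted, the slots to the left of $p+1$ are those with labels at most $c_{p+1}$. Thus $p$ is a recoil if and only if $c_p>c_{p+1}$.
\end{proof}

\subsection{Forgotten and Monomial Functions.}\label{sec-forgotten}
In \cite{T} the next formula is deduced from a quasideterminantal identity whose proof is left to another paper. It can also be read off from iterated integrals, a standard device for the $\Psi_k$ (see \cite{GL,NT}).

\begin{state}\label{prop-F}
$F^I=\sum_{H\preceq I}M^H$.
\end{state}
\begin{proof}
Fix $J\preceq I$. By \eqref{def-M} and \eqref{def-F}, the coefficients of $\Psi^J$ in $M^I$ and $F^I$ are, respectively,
\[
\int_{1>t_1>\dots>t_s>0}\ \prod_{k=1}^s(-t_k)^{a_k-1}\,dt,
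\qquad
\int_{0<t_1<\dots<t_s<1}\ \prod_{k=1}^s t_k^{a_k-1}\,dt .
\]
To choose $H$ with $J\preceq H\preceq I$ is to keep or erase, for every $k$, each of the $a_k-1$ descents of $I$ inside the $k$th group. In the integrand for $M^H$, a kept descent contributes $-t_k$ and an erased one contributes $1$. Summing over $H$ therefore replaces the first integrand by $\prod_k(1-t_k)^{a_k-1}$. The substitution $t_k\mapsto1-t_k$ then gives the second integral.
\end{proof}

\section{The Cauchy Identity and the Scalar Product.}\label{sec-cauchy}
Following \cite{T}, define a bilinear form by $\langle M^I\mid S^J\rangle=\delta_{IJ}$.

\begin{state}
In each degree $n\ge1$,
\[
\sum_I M^I\otimes S^I=\sum_J L^J\otimes R^J=\sum_c L^{D(c)}\otimes L^{E(c)}.
\]
Moreover $\langle L^I\mid R^J\rangle=\delta_{IJ}$ and $\omega(L^I)=L^{\widetilde I}$, and $\omega$ is an isometry.
\end{state}
\begin{proof}
The first equality and the duality are checked as in \cite{T}. The first two sums both equal $\sum_{J\preceq I}M^I\otimes R^J$, and
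\[
\langle L^I\mid R^J\rangle=\sum_{I\preceq H\preceq J}(-1)^{\ell(J)-\ell(H)}=\delta_{IJ}.
\]
The expression as a sum over codes follows from the Theorem.

Since $\omega(\Psi^J)=(-1)^{n-\ell(J)}\Psi^{\bar J}$, formulas \eqref{def-M} and \eqref{def-F} show that $\omega(M^I)=(-1)^{n-\ell(I)}F^{\bar I}$. By Proposition \ref{prop-F},
\[
\omega(L^I)=\sum_{J\succeq\bar I}(-1)^{n-\ell(J)}F^J
=\sum_H M^H\sum_{J:\ J\succeq\bar I,\ J\succeq H}(-1)^{n-\ell(J)}.
\]
The inner sum is $1$ if $\Des(\bar I)\cup\Des(H)=[1,n)$, that is, if $H\succeq\widetilde I$, and is $0$ otherwise. Hence $\omega(L^I)=L^{\widetilde I}$. So $\omega$ permutes the dual bases $L^I$ and $R^I$ in the same way, and is therefore an isometry.
\end{proof}

\section{Commutative Images of Noncommutative Monomials.}\label{sec-comm}
Let $\chi$ be the homomorphism sending $\Psi_k$ to the power sum $p_k=\sum_jx_j^k$ in commuting variables.

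\begin{state}
For a partition $\mu$ with $r$ parts, $m_\mu=\sum_I\chi(M^I)$, where $I$ runs over the distinct rearrangements of $\mu$. Equivalently, the sum over all $r!$ permutations of the parts is the augmented monomial function $\widetilde m_\mu$.
\end{state}
\begin{proof}
Sorting the terms of \eqref{def-M} by the size $a$ of the first group gives
\[
rM^I=\sum_{a=1}^r(-1)^{a-1}\Psi_{i_1+\dots+i_a}M^{(i_{a+1},\dots,i_r)}.
\]
Take further commuting variables $z_1,z_2,\dots$ and form the series
\[
y_j=\sum_{i\ge1}z_ix_j^i,\qquad Z_r=\sum_{\ell(I)=r}\chi(M^I)\,z_{i_1}\cdots z_{i_r}.
\]
Then $Z_0=1$ and $rZ_r=\sum_{a=1}^r(-1)^{a-1}p_a(y)Z_{r-a}$. These are Newton's identities, so $Z_r=e_r(y_1,y_2,\dots)$. The coefficient of $z_{\mu_1}\cdots z_{\mu_r}$ in this elementary function is $m_\mu$.
\end{proof}

\section{Summary and a Question.}
The positivity of ribbon Schur functions comes down to the recursion \eqref{eq-rec} and the action of its two operators on the fundamental basis. The argument does not cover the $q$-analogs of \cite{NTW}, and the statistic $\mathrm{LC}$ used there differs from $E$. For instance, the code $315503200$ has $\mathrm{LC}=(4,1,1,1,2)$ (see \cite{Nu}), whereas $E=(4,2,1,1,1)$. One may ask whether a deformation of \eqref{eq-rec} leads to those $q$-analogs just as directly.

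\end{document}
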